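\documentclass[aps,pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Universal computation in a weakly detuned ring of Adler oscillators with Kuramoto-like local coupling.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does a ring of simple phase oscillators only resemble a cellular automaton, or can it compute like one? For Adler oscillators with nearest-neighbour Kuramoto coupling of alternating sign, the evidence so far has been numerical and indirect. We prove that, at every point of the curve $\gamma=(\omega^2-4)/\sqrt{\omega^2+4}$, $\omega>2$, of the parameter plane, an arbitrarily small, spatially periodic detuning of the natural frequencies makes the ring simulate any prescribed one-dimensional cellular automaton. The system remains autonomous, and its coupling and excitability remain uniform. The simulation holds for all inputs and all times, with constant overhead in space and time. It tolerates small errors in the initial phases and small persistent disturbances, uniformly in the size of the ring. In particular, the detuned infinite chain can be Turing universal, with an undecidable reachability problem. The detuning creates localized oscillations whose intensities obey Lotka--Volterra equations with freely assignable coefficients. The case of exactly identical oscillators remains open.
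\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

A one-dimensional cellular automaton (CA) can have the computing power of a universal Turing machine \cite{Smith}, and a single CA can simulate all the others \cite{Albert}. A chain of phase oscillators has the same geometry, but its local law is fixed by a few physical constants, and its units have no stored rule and no common clock. It is therefore not obvious that such a chain can do what a CA does.

Patterns reminiscent of CA were found by Alonso in a chain of Adler units \cite{Alonso}. Garc\'ia Medina and Estevez-Rams introduced the version with Kuramoto coupling of alternating sign \cite{Model}. With Kunka \cite{Source}, they mapped its entropy density and excess entropy, located two complex regions, and interpreted a peak of the excess entropy as enhanced computation. Later studies of these models have added further entropic evidence \cite{Correlation,Entropy}. Such evidence does not exhibit a computation, and we know of no proof that either model can run a general program.

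Rigorous universality is known for other continuous systems. These include specially constructed maps and differential equations \cite{Moore,Branicky,Graca}, replicator equations \cite{Andrade}, and particle paths in suitably designed fluid flows \cite{Cardona,OpenAI}. A recent result covers reaction--diffusion equations with a polynomial reaction law, although it asserts neither robustness to persistent forcing nor a bound on the running time \cite{Turing}. In these works a vector field, an interaction matrix, a metric or a force field is designed for the task. Closest in method is the realization of vector fields of Pol\'a\v{c}ik \cite{Polacik}, which Vakulenko developed with localized modes for reaction--diffusion and coupled oscillator systems \cite{Vakulenko}. It produces prescribed finite-dimensional dynamics. Infinite arrays of localized structures were used by Turaev and Zelik to prove space-time chaos \cite{Turaev}.

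Here we prove universality for the ring of Refs.~\cite{Model,Source}, allowing only one change: the natural frequencies may differ from a common value by an arbitrarily small amount, in a periodic pattern. The pattern depends on the CA rule. It does not depend on the input, the number of steps or the length of the ring.

Section \ref{Model} presents the model and the equilibrium around which we work. Section \ref{Simulation} defines simulation and reduces the problem to Lotka--Volterra lattices. Section \ref{Discussion} states the theorem, proves it by realizing these lattices in the oscillators, and discusses its consequences. Conclusions follow.

\section{The model}\label{Model}

With $\sigma_n=(-1)^n$, and with the coupling strength scaled to one as in \cite{Source}, the equations are
\begin{equation}\label{eq:model}
\dot\theta_n=\omega_n+\gamma\cos\theta_n+\sigma_n\{\sin(\theta_{n-1}-\theta_n)+\sin(\theta_{n+1}-\theta_n)\}+\xi_n(t),\qquad n\in\Z .
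\end{equation}
The disturbance $\xi$ is any continuous function of time with values in $\ell^\infty$. It can also stand for errors in the parameters. A ring of $N$ units, with $N$ even, corresponds to $N$-periodic solutions. The model of \cite{Source} has $\omega_n=\omega$ and $\xi=0$.

Throughout, $(\omega,\gamma)$ is a point of the curve
\begin{equation}\label{eq:curve}
\gamma=\frac{\omega^2-4}{\sqrt{\omega^2+4}},\qquad \omega>2,
\end{equation}
on which every $\gamma>0$ occurs. Define $\alpha\in(0,\pi/4)$ by $\cot\alpha=\omega/2$, and put $a=\gamma\cos\alpha$, $b=\sin2\alpha$, $c=\cos2\alpha$. These constants are positive, and $\gamma\sin\alpha=2c$, $\omega=a+2b$. Let $\theta^0_n=\pi+\sigma_n\alpha$. At $\theta=\theta^0+z$ the vector field of the identical oscillators is
\begin{equation}\label{eq:f}
f(z)_n=a(1-\cos z_n)+2c\sigma_n\sin z_n+\sum_\pm\big\{b\,(1-\cos(z_{n\pm1}-z_n))+c\sigma_n\sin(z_{n\pm1}-z_n)\big\}.
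\end{equation}
Thus $\theta^0$ is an equilibrium. Write $J$, $Q$, $T$ for the first three derivatives of $f$ at $0$:
\[
(Jz)_n=c\sigma_n(z_{n-1}+z_{n+1}),\qquad
Q(u,v)_n=au_nv_n+b\sum_\pm(u_{n\pm1}-u_n)(v_{n\pm1}-v_n).
\]
The operator $J$ is antisymmetric, so the equilibrium carries undamped waves. Let $e_q(n)=e^{iqn}$ for even $n$ and $e_q(n)=ie^{iqn}$ for odd $n$. Wavenumbers will always refer to the expansion in these waves. Substitution gives
\begin{gather}
Je_q=i\Omega(q)e_q,\qquad \Omega(q)=2c\cos q,\qquad \bar e_q=e_{\pi-q},\nonumber\\
Q(e^{ipn},e_q)=(a+2b-2b\cos p)\,e_{p+q}+2ib\,(\cos(p+q)-\cos q)\,e_{p+q+\pi},\label{eq:bragg}\\
Q(e_p,e_q)=\tfrac{1+i}2\,Q_-\,e_{p+q}+\tfrac{1-i}2\,Q_+\,e_{p+q+\pi},\qquad
Q_\pm=a+2b-2b\cos(p+q)\pm2b(\cos p+\cos q).\label{eq:three}
\end{gather}

Three further properties follow from (\ref{eq:f}).
\begin{itemize}
\item[(S1)] The field $\sigma_nf(z)_n$ is formally a gradient. Hence $\sum_n\sigma_nu_n\,D^mf(z)(v,\dots,w)_n$ is symmetric in all of $u,v,\dots,w$.
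\item[(S2)] The off-diagonal part of $Df(z)$ is antisymmetric for every real $z$.
\item[(S3)] The field commutes with the reflection $n\mapsto-n$. It is also reversible: $f(\mathcal Sz)=-\mathcal Sf(z)$, where $(\mathcal Sz)_n=-z_{1-n}$.
\end{itemize}

\section{Robust simulation}\label{Simulation}

Let $\Phi$ be a nearest-neighbour CA on the alphabet $\{1,\dots,S\}$. Larger neighbourhoods reduce to this case by grouping cells. Divide the oscillators into blocks of $P$ units and the cells into blocks of $P'$ cells. A map between configurations of the two kinds is called \emph{local} if it commutes with the shift by one block, and if its value on a block depends only on that block and the two adjacent ones.

\medskip\noindent\textbf{Definition.} The chain \emph{robustly simulates} $\Phi$ if there are constants $t_0,\varepsilon_0>0$, a local encoder $\mathcal E$, and local Lipschitz read-outs $\tau_m(\theta)\in\mathbb R/20\Z$ and $u_m(\theta)\in\mathbb R$, defined near the trajectories below, with the following property. For every CA configuration $X$, and every solution of (\ref{eq:model}) with
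\[
\|\theta(0)-\mathcal E(X)\|_\infty\le\varepsilon_0,\qquad \sup_t\|\xi(t)\|_\infty\le\varepsilon_0,
\]
the clocks $\tau_m$, lifted continuously to $\mathbb R$, and the registers $u_m$ satisfy
\begin{gather}
\frac{t}{2t_0}-1\le\tau_m(t)\le\frac{2t}{t_0}+1,\label{eq:def1}\\
|u_m(t)-\Phi^g(X)_m|\le\tfrac13\quad\text{whenever}\quad\tau_m(t)\in[20g,20g+10],\label{eq:def2}
\end{gather}
for all cells $m$, all $t\ge0$ and all $g=0,1,2,\dots$
\medskip

Each cell therefore displays its whole CA history, at a rate bounded below. The encoder and the read-outs have a fixed range and do not depend on time, so they cannot do the computation in place of the oscillators.

\subsection{Intermediate lattices}

A \emph{$\delta$-solution} of a lattice equation is a $C^1$ curve in $\ell^\infty$ that satisfies each component of the equation up to an additive error of at most $\delta$. The first lemma combines the alternation of two registers \cite{Branicky,Graca} with local synchronization in the spirit of asynchronous CA \cite{Nakamura}.

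\medskip\noindent\textbf{Lemma 1.} \emph{There are $R,\delta_1>0$, a continuous shift-invariant nearest-neighbour equation $\dot v=G(v)$ on $([1,R]^4)^{\Z}$, and a cellwise encoding of $X$ with the following property. Every $\delta_1$-solution that starts within $\delta_1$ of the code of $X$ keeps its coordinates in $[2,R-1]$, and satisfies $0.9t-0.1\le\tau_m\le1.1t+0.1$ and}
\begin{equation}\label{eq:register}
|u_m-\Phi^g(X)_m|\le\tfrac14\quad\text{whenever}\quad\tau_m\in[20g-2,20g+12].
\end{equation}

\noindent\emph{Proof.} A cell consists of two registers $u_m,\tilde u_m$ and a point of the plane with polar angle $\pi\tau_m/10$, whose radius obeys $\dot\varrho_m=1-\varrho_m$. Take continuous functions $\psi_1,\psi_2:\mathbb R/20\Z\to[0,1]$. Let $\psi_1=0$ on $[-2,\frac14]$ and $\psi_1=1$ on $[\frac12,2]$. Let $\psi_2=1$ on $[3,7]$ and $\psi_2=0$ outside $[2,8]$. Let $\hat\Phi$ and $\mathrm{rd}$ be continuous, with values in $[1,S]$, and equal to the local rule and to the nearest symbol, respectively, when their arguments are within $\frac14$ of symbols. Set
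\begin{align*}
\dot\tau_m&=1-2\sin^2(\pi\tau_m)\max_\pm\psi_1(\tau_m-\tau_{m\pm1}),\\
\dot{\tilde u}_m&=-\sin2\pi\tilde u_m+20S\,\psi_2(\tau_m)\{\hat\Phi(u_{m-1},u_m,u_{m+1})-\tilde u_m\},\\
\dot u_m&=-\sin2\pi u_m+20S\,\psi_2(\tau_m-10)\{\mathrm{rd}(\tilde u_m)-u_m\}.
\end{align*}
The code of $X$ is $\varrho_m=1$, $\tau_m=0$, $u_m=\tilde u_m=X_m$. Choose $\delta_1$ so that all errors in these variables are at most $0.1$. The radii stay in $[\frac12,\frac32]$ and the registers in $[\frac34,S+\frac14]$. A translation of the Cartesian coordinates and a continuous extension give $G$ and $R$.

A clock can cross an integer only upwards. Suppose that neighbouring clocks have so far differed by at most $2$, and that a neighbour of cell $m$ is below the integer $n\ge0$. That neighbour has always been below $n$. Then $\tau_m$ cannot have reached $n+\frac12$, where its velocity would be negative. Neighbouring clocks therefore differ by at most $\frac32$, and by continuity this holds for all time. No velocity exceeds $1.1$ in modulus, and every clock within $\frac14$ of $\inf_m\tau_m$ has velocity at least $0.9$. This gives the bounds on $\tau_m$.

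A register within $\frac14$ of a symbol stays so while its $\psi_2$ factor vanishes, or while it is driven towards that same symbol. Each passage of a clock through the interval where $\psi_2=1$ lasts more than three time units. It brings the register within $Se^{-60S}+1.1/(20S)<\frac14$ of a constant target.

Statement (\ref{eq:register}) holds for $g=0$. Assume it for $g$ and all $m$. While $\tau_m\in[20g+2,20g+8]$, the neighbouring clocks lie in $[20g,20g+10]$, so the target of $\tilde u_m$ is the constant $\Phi^{g+1}(X)_m$. Hence $\tilde u_m$ holds this symbol for $\tau_m\in[20g+8,20g+22]$. It is copied to $u_m$ during $[20g+12,20g+18]$ and kept until $20g+32$. This is (\ref{eq:register}) for $g+1$.\done

The second intermediate system is a Lotka--Volterra lattice
\begin{equation}\label{eq:LV}
\dot I_j=I_j\Big(\mu_j+\sum_lW_{jl}I_l\Big),\qquad j\in\Z .
\end{equation}
We always assume that the coefficients are real, that they are invariant under a shift of the indices by some $d$, and that $W$ has finite range. The richness of Lotka--Volterra dynamics is well known \cite{Kozlov,Andrade}. We need a local form of it that tolerates persistent errors.

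\medskip\noindent\textbf{Lemma 2.} \emph{Given $G$ and $\delta_1$ as above, there are a lattice (\ref{eq:LV}) with $d$ intensities per cell, a number $\delta_2>0$, a nearest-neighbour map $v_0\mapsto I^0(v_0)$ and a cellwise Lipschitz map $I\mapsto v(I)$ with the following property. If $I(t)$ is a $\delta_2$-solution starting within $\delta_2$ of $I^0(v_0)$, then $v(I(t))$ is a $\delta_1$-solution of $\dot v=G(v)$ starting within $\delta_1$ of $v_0$, and $\frac14\le I_j\le2$. This holds for as long as the coordinates of $v(I(t))$ stay in $[1,R]$.}

\medskip\noindent\emph{Proof.} Represent each real coordinate $v_j$ as the modulus of a complex variable $y_j$. Approximate $G_j(v)/v_j$ uniformly by a real polynomial in the squares of the coordinates on which it depends. Let $Y_j(y)$ be $y_j$ times this polynomial. The field $Y$ commutes with a common rotation of the $y_j$, so $DY(y)(iy)=iY(y)$.

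On the polydisc of radius $R$, approximate $iY_j$ in the $C^1$ norm by a finite sum $\sum_l\Gamma_{jl}\log(1+F_l(y))$. Here $\Gamma_{jl}\in\mathbb C$, and the $F_l$ are real linear forms in the variables of the three cells concerned, with $|F_l|\le\frac12$. This is possible for two reasons. A polynomial without constant term is a linear combination of powers $F^m$ of real linear forms. Each $F^m$ is a multiple of $\partial_s^m\log(1+sF)|_{s=0}$, which is a $C^1$ limit of difference quotients. Make the same choices in every cell. Differentiating in the direction $iy$, we see that
\begin{equation}\label{eq:logs}
-\sum_l\Gamma_{jl}D_l^*\ \text{ is as close to }Y_j\text{ as we wish},\qquad\text{where}\quad D^*_l=\frac{F_l(iy)}{1+F_l(y)},\quad |D_l^*|\le1 .
\end{equation}

For large $\nu$, introduce the intensities $I_j'=1+\nu^{-2}\re y_j$ and $I_j''=1+\nu^{-2}\im y_j$, and one more intensity $I_l$ for each form. The quantities
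\[
D_l=\nu(1+F_l(y)-I_l),\qquad V_j=i\nu y_j-\sum_l\Gamma_{jl}D_l
\]
are affine in the intensities. Listed cell by cell, the equations
\[
\dot I_j'=\nu^{-2}I_j'\re V_j,\qquad \dot I_j''=\nu^{-2}I_j''\im V_j,\qquad \dot I_l=\nu I_lD_l
\]
therefore have the form (\ref{eq:LV}). Define $I^0$ by $y=v_0$ and $D_l=D_l^*$, and take $\delta_2=\nu^{-4}$. While all $|D_l|\le2$, a $\delta_2$-solution satisfies $\dot y_j=V_j+O(1/\nu)$ and
\[
\frac{d}{dt}(D_l-D_l^*)=-\nu^2(1+F_l(y))(D_l-D_l^*)+O(\nu).
\]
Initially $D_l-D_l^*=O(1/\nu)$, so this bound persists, and with it $|D_l|<2$ and the bounds on the intensities. By (\ref{eq:logs}), $\dot y_j=i\nu y_j+Y_j(y)$ up to an arbitrarily small error. The rotation does not affect $v_j=|y_j|$, and the claim follows.\done

\section{Results and discussion}\label{Discussion}

\noindent\textbf{Theorem.} \emph{Let $(\omega,\gamma)$ lie on the curve (\ref{eq:curve}). For every one-dimensional CA $\Phi$ and every $\delta>0$, there are an even $P$ and $P$-periodic frequencies with $|\omega_n-\omega|<\delta$ for which (\ref{eq:model}) robustly simulates $\Phi$. During the simulation $\|\theta(t)-\theta^0\|_\infty<\delta$. The same frequencies and constants serve for the infinite chain and for every ring whose length is a multiple of $P$.}
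\medskip

By Lemmas 1 and 2, it remains to reproduce a given lattice (\ref{eq:LV}) with accuracy $\delta_2$. The detuning will damp all waves weakly and add one localized grating for each intensity $I_j$. A grating reflects two counter-propagating waves into each other and sustains one localized mode, as in a gain-coupled distributed feedback laser \cite{Kogelnik}. Through the non-linearity, each mode shifts the local frequency of the others. A small variation of the phase along a grating turns these shifts into prescribed changes of gain.

\medskip\textbf{Non-linear frequency shifts}. For waves of frequency $\Omega(q)$, the cubic interaction is
\begin{equation}\label{eq:G}
\cG(u,v,\bar w)=T(u,v,\bar w)-Q(u,J^{-1}Q(v,\bar w))-Q(v,J^{-1}Q(u,\bar w))+Q\big(\bar w,(2i\Omega(q)-J)^{-1}Q(u,v)\big),
\end{equation}
where the inverses act on each plane wave separately. Let $i\chi_1$ and $i\chi_2$ be the coefficients of $e_q$ in $\cG(e_q,e_q,\bar e_q)$ and $\cG(e_q,e_{-q},\bar e_{-q})$. By reflection symmetry they are even in $q$.

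\medskip\noindent\textbf{Lemma 3.} \emph{There is $\hat q\in(\pi/4,\pi/2)$ such that, with $\hat\Omega=\Omega(\hat q)$, the function $\Omega$ takes none of the values $0,\pm2\hat\Omega$ on the set $\Sigma=\{0,\pi,\pm2\hat q,\pi\pm2\hat q\}$, and the numbers $\chi_1+\chi_2$ and $\chi_1/2+\chi_2$ are real and non-zero at $\hat q$.}

\medskip\noindent\emph{Proof.} The antilinear map $\Theta u=\overline{\mathcal Su}$ satisfies $\Theta e_q=ie^{-iq}e_q$ and commutes with conjugation. By (S3), passing $\Theta$ through $Q$, $T$ or $(i\nu-J)^{-1}$, with $\nu$ real, changes the sign. Hence $\Theta\cG(e_q,e_p,\bar e_p)=-ie^{-iq}\cG(e_q,e_p,\bar e_p)$ for $p=\pm q$. The coefficient of $e_q$ is therefore imaginary, and $\chi_1,\chi_2$ are real.

Let $\cos q_*=(\sqrt3-1)/2$, so that $\cos2q_*=-2\cos q_*$. Only one denominator in (\ref{eq:G}) vanishes at $q_*$, namely $2\Omega(q)-\Omega(2q+\pi)=2c(2\cos q+\cos2q)$, and it occurs only in $\chi_1$. By (\ref{eq:three}), its numerator at $q_*$ is
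\[
\tfrac12(a+2b+8b\cos q_*)(a+2b-4b\cos q_*)>0 .
\]
Thus $|\chi_1|\to\infty$ as $q\to q_*$, while $\chi_2$ stays bounded. Any $\hat q\ne q_*$ close enough to $q_*$ will do.\done

We fix $\hat q$, and put $\chi_{jl}=\chi_1+\chi_2$ for $l\neq j$ and $\chi_{jj}=\chi_1/2+\chi_2$.

\medskip\textbf{Design of the gratings}. For a complex envelope $\kappa(x)$, define on $L^2(\mathbb R)^2$ the operator
\[
\cD_\kappa(A,B)=(-A'-A+\kappa B,\;B'-B+\bar\kappa A).
\]
It is symmetric for the bilinear form $\int(A\tilde B+B\tilde A)\,dx$.

\medskip\noindent\textbf{Lemma 4.} \emph{There are $\kappa_j\in C_c^\infty(\mathbb R)$, with $\kappa_{j+d}(x)=\kappa_j(x-d)$, such that $\cD_{\kappa_j}$ has an isolated, algebraically simple eigenvalue $s_j\in i\mathbb R$, with eigenfunction $(A_j,B_j)$ and spectral projection $E_j$, and:}
\begin{itemize}
\item[(i)] \emph{$(s-\cD_{\kappa_j}+E_j)^{-1}$ is uniformly bounded on $\re s\ge0$;}
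\item[(ii)] \emph{when $\kappa_j$ is multiplied by $1+\rho$, the real part of the eigenvalue has positive derivative at $\rho=0$;}
\item[(iii)] \emph{with $w_j=A_jB_j/\int A_jB_j$ and $h_l=|A_l|^2+|B_l|^2$,}
\[
\sum_l\Big|W_{jl}+\chi_{jl}\int h_l\im w_j\,dx\Big|\le\frac{\delta_2}{20}.
\]
\end{itemize}

\noindent\emph{Proof.} Let $\ell$ be the range of $W$ plus $\frac13$. Start from $\kappa(x)=\kappa_*\exp(-1/(\ell^2-x^2))$ on $(-\ell,\ell)$, extended by zero, with $\kappa_*>0$. For $\re s>-1$ we can integrate the two first-order equations and eliminate $B$. This shows that $s-\cD_\kappa$ is invertible exactly when $1-\mathcal K_s$ is, where $\mathcal K_s$ has the kernel
\[
\sqrt{\kappa(x)\kappa(x')}\int_{-\ell}^{\min(x,x')}e^{-(1+s)(x+x'-2y)}\kappa(y)\,dy,\qquad |x|,|x'|<\ell .
\]
The kernel of $\mathcal K_0$ is symmetric and positive. Choose $\kappa_*$ so that $\|\mathcal K_0\|=1$. By the Perron--Frobenius theorem, $\ker\cD_\kappa$ is spanned by one pair $(A,B)$. Here $A$ is positive for $x>-\ell$ and zero otherwise, and $B$ is positive for $x<\ell$ and zero otherwise. The eigenvalue $0$ is isolated by the analytic Fredholm theorem, and it is algebraically simple because $\int AB>0$.

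For $\re s\ge0$ and $s\ne0$, the kernel of $\mathcal K_s$ is strictly smaller in modulus than that of $\mathcal K_0$, so $\|\mathcal K_s\|<1$. As $|s|\to\infty$ in this half-plane, $\|\mathcal K_s\|\to0$ by the Riemann--Lebesgue lemma and dominated convergence. This proves (i) for $\kappa$. The derivative in (ii) is $\int\kappa h/(2\int AB)>0$, where $h=A^2+B^2$. Both properties persist under small bounded perturbations of $\kappa$.

Next we prescribe $\im w$. Let $\psi\in C_c^\infty(-\ell,\ell)$ be real, with $\int\psi=0$. Put
\[
F=\frac{\psi\int AB}{AB},\qquad F_1=\int_{-\infty}^x\frac{F'B^2}{h},\qquad F_2=\int_{-\infty}^x\frac{F'A^2}{h},\qquad
\vartheta=\frac{F'AB}{\kappa h}+F_1-F_2 .
\]
For the envelope $\kappa(1+i\zeta\vartheta)$ with small $\zeta>0$, substitution shows that $(A(1+i\zeta F_1),B(1+i\zeta F_2))$ is a null vector up to $O(\zeta^2)$. So the true eigenvalue is $O(\zeta^2)$, and the true eigenfunction differs from this pair by $O(\zeta^2)$. By (ii), multiplying the envelope by a real factor $1+O(\zeta^2)$ puts the eigenvalue on the imaginary axis. Since $F_1+F_2=F$, we obtain $\im w=\zeta\psi+O(\zeta^2)$, with support in $[-\ell,\ell]$. We multiply the eigenfunction by $\zeta^{-1/2}$, so that its squared modulus is $\zeta^{-1}h+O(e^{-2|x|})$.

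Apply this construction around each integer $j$, with a function $\psi_j\in C_c^\infty(j-\ell,j+\ell)$ of zero mean. For small $\zeta$, (iii) follows provided that
\begin{equation}\label{eq:moments}
\int\psi_j(x)h(x-l)\,dx=-W_{jl}/\chi_{jl}\qquad\text{for all }l .
\end{equation}
For $|l-j|>2\ell$ we have $W_{jl}=0$, and $h(x-l)$ is a multiple of $e^{\pm2x}$ on $(j-\ell,j+\ell)$. It is therefore enough to show that $1$, $e^{\pm2x}$ and the functions $h(x-l)$ with $|l-j|<2\ell$ are linearly independent on that interval.

We have $h'+2h=4B^2$ and $h'-2h=-4A^2$. Hence $h$, which is real analytic away from $\pm\ell$, is not analytic at these two points. For $0<|l-j|<2\ell$, the function $h(x-l)$ has a singular point inside the interval, and no other translate shares it because $2\ell\notin\Z$. These translates cannot enter a linear relation. Finally, $h$ is not an entire function restricted to $(-\ell,\ell)$, since $h'+2h$ is positive there and vanishes to infinite order at $\ell$. This proves the independence, and (\ref{eq:moments}) can be solved, periodically in $j$.\done

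\textbf{The frequency pattern}. All the choices made so far are now fixed. Let $M$ be a large even integer, let $K$ be the least multiple of $d$ above $(\log M)^2$, and put
\[
\eta=\frac{2c\sin\hat q}{M},\qquad P=KM,\qquad P'=K/d .
\]
Below, $C$ and $c_0$ denote positive constants independent of $M$ and of the lattice indices, and $O(\eta^\infty)$ means smaller than every power of $\eta$. Note that $e^{-c_0K}=O(\eta^\infty)$, while $K$ grows more slowly than any power of $1/\eta$. For sequences we use
\[
\|u\|^2=M^{-1}\sum_n|u_n|^2,\qquad [u,v]=M^{-1}\sum_n\sigma_nu_nv_n .
\]
Estimates refer to this norm unless $\|\cdot\|_\infty$ is indicated.

Choose $q_j\in(2\pi/M)\Z$ near $\hat q$, $K$-periodic in $j$, so that
\begin{equation}\label{eq:sidon}
\Omega_j:=\Omega(q_j)=\hat\Omega+\eta^{1/2}(j+2Kj^2)+O(\eta),\qquad 0\le j<K .
\end{equation}
The integers $j+2Kj^2$ form a Sidon set. Indeed, the sum of two of them determines $j+l$ and $j^2+l^2$, and hence the pair $\{j,l\}$. With $\beta=a+2b-2b\cos2\hat q$, define
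\begin{equation}\label{eq:profile}
\phi_n=-\frac\eta a+\frac{2\eta}{\beta}\re\sum_{j\in\Z}(1+\rho_j)\,\kappa_j(n/M)\,e^{2iq_jn},\qquad \omega_n=\omega-f(\phi)_n .
\end{equation}
The small $K$-periodic real numbers $\rho_j$ will be chosen below. The frequencies are $P$-periodic, $\omega_n-\omega=O(\eta)$, and $\theta^0+\phi$ is an exact equilibrium. Its linearization is
\[
L=Df(\phi)=J+Q(\phi,\cdot)+O(\eta^2).
\]

\noindent\textbf{Lemma 5.} \emph{Let $M$ be large and $0<\varepsilon\le\eta$. There are $\rho_j=O(\eta^{1/5})$, and vectors $r_j$ supported in $|n/M-j|\le K/10$, with $r_{j+K}(n)=r_j(n-P)$, such that}
\begin{gather}
Lr_j=\lambda_jr_j+O(\eta^\infty),\qquad \lambda_j=\tfrac12\varepsilon^2\mu_j+i\nu_j,\qquad\nu_j=\Omega_j+O(\eta),\label{eq:eig}\\
r_j=A_j(n/M)e_{q_j}+B_j(n/M)e_{-q_j}+O(\eta^{1/5}).\label{eq:mode}
\end{gather}
\emph{Adjoin the conjugate modes $(\bar r_j,\bar\lambda_j)$, and let $\sum'$ include them. Put $\cR Z=\sum'Z_jr_j$, $(\cP z)_j=[r_j,z]/[r_j,r_j]$ and $\tilde L=L-\eta\cR\cP$. Then $\cP\cR=1+O(\eta^\infty)$, and}
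\begin{equation}\label{eq:decay}
\|e^{t\tilde L}\|_\infty\le C\eta^{-3}e^{-c_0\eta t},\qquad t\ge0 .
\end{equation}
\emph{For real $\nu$ within $\hat\Omega/2$ of $0$ or $\pm2\hat\Omega$, the operator $(i\nu-L)^{-1}$ has norm at most $2/\eta$, and its entries are bounded by $C\eta^{-1}e^{-c_0\eta|n-n'|}$. All the bounds are uniform in $\varepsilon$.}

\medskip\noindent\emph{Proof. Step 1: comparison with the envelope operator.} Let $\Pi$ be the projection of $L^2(\mathbb R)^2$ onto Fourier variables of modulus at most $M\eta^{3/4}$. Let $U_j$ apply $\Pi$ and then form the sequence $A(n/M)e_{q_j}+B(n/M)e_{-q_j}$. By the sampling theorem $U_j^*U_j=\Pi$. The range of $U_j$ consists of the sequences with wavenumbers in the two windows $|q\mp q_j|\le\eta^{3/4}$. We claim that
\begin{equation}\label{eq:compress}
U_j^*(L-i\Omega_j)U_j=\eta\,\Pi\cA\Pi+O(\eta^{6/5}),
\end{equation}
where $\cA=\cD_\kappa$ with $\kappa=(1+\rho_j)\sum_m\kappa_{j+mK}$.

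Indeed, linearizing $\Omega$ in the windows gives the terms $\mp\eta\partial_x$, with error $O(K^3\eta^{5/4})$. The constant in $\phi$ gives $-\eta$. Up to $O(\eta^\infty)$ in the supremum norm, the smooth envelopes in (\ref{eq:profile}) have bandwidth at most $\eta^{9/10}$. By (\ref{eq:bragg}), grating $l$ then shifts wavenumbers by $\pm2q_l$ or $\pi\pm2q_l$, up to this bandwidth. Since $4\hat q\notin\pi\Z$, and distinct $q_l$ are at least $c_0\eta^{1/2}$ apart, only the shifts $\pm2q_j$ lead from a window to a window. Their coefficient in (\ref{eq:bragg}) is $\beta+O(K^3\eta^{1/2})$, which proves (\ref{eq:compress}).

If $|s|\le\eta^{-1/5}$ and $\|(s-\cA)^{-1}\|\le C$, it follows that
\begin{equation}\label{eq:schur}
\eta\,(i\Omega_j+\eta s-L)^{-1}=U_j(s-\cA)^{-1}U_j^*+O(\eta^{1/5}).
\end{equation}
To see this, split $\eta^{-1}(i\Omega_j+\eta s-L)$ and $s-\cA$ into blocks inside and outside the windows. For both operators the outside block has an inverse of norm $O(\eta^{1/4})$, and the off-diagonal blocks are $O(K)$. By (\ref{eq:compress}), the two Schur complements agree up to $O(\eta^{1/5})$, and (\ref{eq:schur}) follows. The same argument applies to any pair of operators that satisfies (\ref{eq:compress}), provided that the first is $J+O(K\eta)$ and the second is $\mathrm{diag}(-\partial_x,\partial_x)+O(1)$.

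\emph{Step 2: the modes.} Let $L_j$ be the linearization obtained by deleting from $\phi$ the gratings $j+mK$ with $m\ne0$. Step 1 applies to $L_j$, with $\cA=\cD_{(1+\rho_j)\kappa_j}$. Integrate (\ref{eq:schur}) over a small fixed circle around $s_j$. The resulting spectral projection of $L_j$ is within $O(\eta^{1/5})$ of a projection of rank one, so it has rank one. Its eigenvalue $\lambda_j$ depends continuously on $\rho$, and $(\lambda_j-i\Omega_j)/\eta$ is within $O(\eta^{1/5})$ of the eigenvalue of $\cA$.

Consider the cube $|\rho_j|\le C_1\eta^{1/5}$, $0\le j<K$, with $C_1$ large. By Lemma 4(ii), the function $\re\lambda_j-\varepsilon^2\mu_j/2$ has opposite signs on the two faces $\rho_j=\pm C_1\eta^{1/5}$. By the Poincar\'e--Miranda theorem these $K$ functions have a common zero, which we take as $\rho$. The eigenvectors then satisfy (\ref{eq:mode}), and $[r_j,r_j]=2\int A_jB_j+O(\eta^{1/5})$.

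For localization we use the Combes--Thomas argument \cite{Combes}. Conjugating a tridiagonal operator by a weight whose logarithm has Lipschitz constant $c_0\eta$ changes it by $O(c_0\eta)$. For small $c_0$ this preserves a resolvent bound $C/\eta$, so the entries of the resolvent are at most $C\eta^{-1}e^{-c_0\eta|n-n'|}$. Applied to the spectral projection, this gives $|r_j(n)|\le CMe^{-c_0|n/M-j|}$. We cut $r_j$ off outside $|n/M-j|\le K/10$. The cost is $O(\eta^\infty)$, and $L=L_j$ near the remaining support. This proves (\ref{eq:eig}).

By (S1), $(\lambda_j-\lambda_l)[r_j,r_l]=O(\eta^\infty)$. Distinct modes with overlapping supports have $|\lambda_j-\lambda_l|\ge c_0\eta^{1/2}$, so $\cP\cR=1+O(\eta^\infty)$. The modes fall into $2K$ classes of equal frequency, and the supports within a class are disjoint. Hence $\cR\cP=O(K)$. Moreover,
\begin{equation}\label{eq:conc}
(J-i\Omega_j)r_j=O(\eta).
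\end{equation}
So the part of $\cR\cP$ coming from one class, followed by the projection onto frequencies at distance at least $\Delta$ from that of the class, has norm $O(\eta/\Delta)$.

\emph{Step 3: the resolvent near the frequencies $\pm\Omega_j$.} By the last remark and (\ref{eq:mode}), relation (\ref{eq:compress}) holds for $\tilde L$ with
\[
\cA=\cD_\kappa-\sum_mE_{j+mK},\qquad\kappa=\sum_m\kappa_{j+mK}.
\]
Take a quadratic partition of unity on $\mathbb R$, with derivatives $O(1/K)$, whose $m$th member equals one within $K/3$ of $j+mK$. On its support $\cA$ agrees with the operator for the $m$th grating alone, up to $O(e^{-c_0K})$, and the commutators are $O(1/K)$. Lemma 4(i) thus gives $\|(s-\cA)u\|\ge c_0\|u\|$ on $\re s\ge0$. Invertibility follows by continuation from large $s$. By (\ref{eq:schur}) and complex conjugation, $\|(\lambda-\tilde L)^{-1}\|\le C/\eta$ when $\re\lambda\ge0$ and $\lambda$ is within $\eta^{4/5}$ of some $\pm i\Omega_j$.

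\emph{Step 4: the resolvent elsewhere.} For every other $\lambda$ with $\re\lambda\ge0$, we claim that $\|(\lambda-\mathcal L)u\|\ge\eta\|u\|/2$, both for $\mathcal L=L$ and for $\mathcal L=\tilde L$. Suppose that a unit vector $u$ violates this. Then $(\lambda-J)u=O(K\eta)$. Up to an error $O(K\eta^{1/10})$, the wavenumbers of $u$ therefore lie in
\[
\mathcal Q=\{q:|\lambda-i\Omega(q)|\le\eta^{9/10}\}.
\]
On this set $\Omega(q)$ is at least $\eta^{4/5}/2$ away from every $\pm\Omega_j$. By Step 2, $\langle u,\cR\cP u\rangle=o(1)$.

By (S2), only the diagonal of $L$ contributes to $\re\langle u,Lu\rangle$. This diagonal consists of $-\eta$, gratings of size $O(\eta)$ with wavenumbers $\pm2q_j$, and a remainder $O(\eta^2)$. No two points of $\mathcal Q$ differ by $2q_j+O(\eta^{9/10})$. Otherwise the identity
\[
\Omega(q)-\Omega(q+2q_j)=4c\sin q_j\sin(q+q_j)
\]
would give $|\Omega(q)|=\Omega_j+O(\eta^{9/10})$ at a point of $\mathcal Q$. The gratings thus contribute $o(\eta)$, and $\re\langle u,(\lambda-\mathcal L)u\rangle\ge\eta-o(\eta)$. This is a contradiction.

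Since $L^*=\sigma L\sigma$, the same lower bound holds for the adjoint of $i\nu-L$. The statements on $(i\nu-L)^{-1}$ follow, the second one by the Combes--Thomas argument.

Finally, Steps 3 and 4, continuation from large $\lambda$, and a Neumann series give $\|(\lambda-\tilde L)^{-1}\|\le C/\eta$ on $\re\lambda\ge-c_0\eta$. Weights with logarithmic Lipschitz constant $\eta^2$ change $\tilde L$ by $O(K^2\eta^2)$. The entries of this resolvent are therefore at most $C\eta^{-1}e^{-\eta^2|n-n'|}$, and its norm on $\ell^\infty$ is at most $C\eta^{-3}$. Since $\tilde L$ is uniformly bounded, integration over a contour of bounded length gives (\ref{eq:decay}).\done

\textbf{Interaction of the modes}. Write $Q_\phi=D^2f(\phi)$ and $T_\phi=D^3f(\phi)$. As in the normal form of a Hopf bifurcation \cite{Kuznetsov}, define
\begin{gather*}
H_{jl}=(i\nu_j+i\nu_l-L)^{-1}Q_\phi(r_j,r_l),\qquad H(Z)=\tfrac12{\sum_{j,l}}'H_{jl}Z_jZ_l,\\
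\mathcal N(Z)=Q_\phi(\cR Z,H(Z))+\tfrac16T_\phi(\cR Z,\cR Z,\cR Z).
\end{gather*}
By Lemma 5, $\cR$, $\cP$, $H$ and $\mathcal N$ come from multilinear maps on $\ell^\infty$ with norms at most $\eta^{-C}$. In the cubic form $(\cP\mathcal N(Z))_j$, the monomials that contain a mode at distance $K/2$ or more from $j$ have coefficients of total size $O(\eta^\infty)$. Among the other modes, distinct indices are distinct modulo $K$. By (\ref{eq:sidon}), the only resonant monomials in these modes are $Z_j|Z_l|^2$. Every other such monomial has a frequency that differs from $\nu_j$ by at least $c_0\eta^{1/2}$.

\medskip\noindent\textbf{Lemma 6.} \emph{For $|l-j|<K/2$, the coefficient of $Z_j|Z_l|^2$ in $(\cP\mathcal N(Z))_j$ is}
\[
g_{jl}=\frac i2\,\chi_{jl}\int w_jh_l\,dx+O(\eta^{1/5}).
\]

\noindent\emph{Proof.} Denote the conjugate of mode $l$ by $\bar l$. For $l\ne j$,
\begin{equation}\label{eq:g}
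[r_j,r_j]\,g_{jl}=\big[r_j,\;T_\phi(r_j,r_l,\bar r_l)+Q_\phi(r_j,H_{l\bar l})+Q_\phi(r_l,H_{j\bar l})+Q_\phi(\bar r_l,H_{jl})\big].
\end{equation}
For $l=j$ the right side is halved. The resolvents in $H$ are only bounded by $2/\eta$, so we must justify replacing $L$ by $J$.

By (\ref{eq:conc}) and the Cauchy--Schwarz inequality, the Fourier transform of $r_j$ has $L^1$ norm at most
\[
CM^{1/2}\Big(\int\frac{dq}{1+(\Omega(q)-\Omega_j)^2/\eta^2}\Big)^{1/2}\le C .
\]
So $r_j$ and its Fourier truncations are bounded in $\ell^\infty$. By (\ref{eq:conc}) again, truncation to a small fixed neighbourhood of $\pm\hat q$ changes $r_j$ by $O(\eta)$.

By (S1), each resolvent term of (\ref{eq:g}) has the form $[F_1,(i\nu-L)^{-1}F_2]$, where each $F_m$ is $Q_\phi$ applied to two modes and $\nu$ is close to $0$ or $2\hat\Omega$. Up to $O(\eta)$, the wavenumbers of $F_m$ lie near the set $\Sigma$ of Lemma 3, where $\nu-\Omega(q)$ is bounded away from zero. Let $\mathcal M$ be a smooth Fourier multiplier that equals $(i\nu-J)^{-1}$ there. Then $F_m=(i\nu-L)\mathcal MF_m+F_m'$ with $F_m'=O(\eta)$. The symmetry of $L$ gives
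\[
[F_1,(i\nu-L)^{-1}F_2]=[F_1,\mathcal MF_2]+[\mathcal MF_1,F_2']+[F_1',(i\nu-L)^{-1}F_2']=[F_1,\mathcal MF_2]+O(\eta).
\]

All the operators are now uniformly bounded. With a total error $O(\eta^{1/5})$, we can replace $Q_\phi,T_\phi$ by $Q,T$, insert (\ref{eq:mode}), let the operators act on the plane waves alone, and evaluate their coefficients at $\pm\hat q$. What remains is a sum of smooth envelopes multiplied by exponentials, whose wavenumbers lie in $\{0,\pm2q_j\}+\{0,\pm2q_l\}+\{0,\pi\}$. Those that are non-zero are at least $c_0\eta^{1/2}$ away from $2\pi\Z$, and their sums over $n$ are $O(\eta^\infty)$.

For $l\ne j$, the terms of (\ref{eq:G}) that survive the pairing with $r_j$ are
\[
iA_j(\chi_1|A_l|^2+\chi_2|B_l|^2)\,e_{q_j}+iB_j(\chi_1|B_l|^2+\chi_2|A_l|^2)\,e_{-q_j}.
\]
Their pairing with $r_j$ is $i(\chi_1+\chi_2)\int A_jB_jh_l$. For $l=j$ the first two arguments of $\cG$ can be interchanged, which doubles $\chi_2$. Division by $[r_j,r_j]$ completes the proof.\done

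\textbf{Proof of the theorem}. In this part all norms are supremum norms. Put $z=\theta-\theta^0-\phi$ and $\Lambda=\mathrm{diag}(\lambda_j)$. We take $\varepsilon$ to be a sufficiently high fixed power of $\eta$. This is legitimate because the exponents $C$ below do not depend on $\varepsilon$.

By the inverse function theorem, every sufficiently small real $z$ has a unique decomposition
\[
z=\cR Z+H(Z)+y,\qquad \cP y=0,
\]
with $Z$ small and with conjugate amplitudes for conjugate modes. Suppose that $\|\xi\|\le\varepsilon^4$, and that initially $\|y\|\le\varepsilon^3$. Consider a time interval on which $\|Z\|\le2\varepsilon$ and $\|y\|\le\varepsilon$. In the Taylor expansion of (\ref{eq:model}), the terms quadratic in $Z$ cancel by the definition of $H$, since $\re\Lambda=O(\varepsilon^2)$. We obtain
\[
(\cR+DH(Z))(\dot Z-\Lambda Z)+\dot y=Ly+\mathcal N(Z)+O\big(\eta^{-C}(\varepsilon^4+\varepsilon\|y\|)\big).
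\]
Apply $\cP$. Since $\cP L=\Lambda\cP+O(\eta^\infty)$ and $\cP\cR=1+O(\eta^\infty)$,
\begin{equation}\label{eq:Z}
\dot Z=\Lambda Z+\cP\mathcal N(Z)+O\big(\eta^{-C}(\varepsilon^4+\varepsilon\|y\|)\big).
\end{equation}
Because $\cP y=0$, we have $Ly=\tilde Ly$, and so $\dot y=\tilde Ly+O(\eta^{-C}\varepsilon^3)$. By (\ref{eq:decay}), $\|y\|\le\eta^{-C}\varepsilon^3$, however long the interval is.

Remove the non-resonant monomials from (\ref{eq:Z}) by subtracting from $Z_j$ each such term divided by $i$ times its frequency mismatch. The new amplitudes $\tilde Z=Z+O(\eta^{-C}\varepsilon^3)$ obey
\[
\dot{\tilde Z}_j=\tilde Z_j\Big(\lambda_j+\sum_{|l-j|<K/2}g_{jl}|\tilde Z_l|^2\Big)+O(\eta^{-C}\varepsilon^4).
\]
In the time $t'=\varepsilon^2t$, the intensities $I_j=|\tilde Z_j|^2/\varepsilon^2$ therefore satisfy
\[
\frac{dI_j}{dt'}=I_j\Big(\mu_j+\sum_{|l-j|<K/2}2\re g_{jl}\,I_l\Big)+O(\eta^{-C}\varepsilon).
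\]
By Lemmas 4(iii) and 6, for large $M$ they form a $\delta_2$-solution of (\ref{eq:LV}) for as long as all $I_j\le3$.

Given $X$, let $I^0$ be its code from Lemmas 1 and 2. Put $Z_j^0=\varepsilon\sqrt{I_j^0}$ and
\[
\mathcal E(X)=\theta^0+\phi+\cR Z^0+H(Z^0),
\]
with each $H_{jl}$ cut off outside $|n/M-j|\le K/2$. The cut-off costs $O(\eta^\infty)$ and makes $\mathcal E$ local. Take $\varepsilon_0=\varepsilon^4$ and $t_0=\varepsilon^{-2}$.

A solution that starts within $\varepsilon_0$ of $\mathcal E(X)$ has $\|y(0)\|\le\varepsilon^3$, and $I(0)$ is within $\delta_2$ of $I^0$. Lemmas 1 and 2 then keep $I_j\le2$ and keep the coordinates of $v(I)$ in $[2,R-1]$. Each of the provisional bounds on $Z$, $y$, $I$ and $v$ thus holds with a uniform margin. By continuity they hold for all $t\ge0$.

The read-outs are obtained by applying the map $v$ of Lemma 2 to the local quantities $|(\cP z)_j|^2/\varepsilon^2$, which differ from $I_j$ by $O(\eta^{-C}\varepsilon)$. For large $M$, Lemma 1 gives (\ref{eq:def1}) and (\ref{eq:def2}). Both $\omega_n-\omega$ and $\theta-\theta^0$ are $O(\eta)$. Rings are the special case of periodic $X$, $\theta(0)$ and $\xi$.\done

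\textbf{Undecidability}. Taking for $\Phi$ an intrinsically universal CA \cite{Albert}, one frequency pattern serves for all automata, up to a rescaling of space and time. The theorem also limits what can be predicted about the chain.

\medskip\noindent\textbf{Corollary.} \emph{Arbitrarily close to any point of (\ref{eq:curve}) there is a chain (\ref{eq:model}), with $\xi=0$, rational $\gamma$ and rational periodic frequencies, for which the following problem is undecidable. Given rational initial phases that agree with a fixed periodic pattern outside a finite set, does the trajectory ever enter a fixed open set that depends on finitely many phases?}

\medskip\noindent\emph{Proof.} Let $\Phi$ simulate a universal Turing machine on a blank background \cite{Smith}, with an extra symbol $S$ that appears on halting and then spreads in both directions. Replace the parameters, and the finitely many values taken by the encoder, by rational numbers within the tolerance. By (\ref{eq:def1}) and (\ref{eq:def2}), the trajectory enters the set $\{\tau_0\in(1,9)\bmod 20,\ |u_0-S|<\frac12\}$ if and only if the machine halts.\done

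\textbf{The alternating sign}. The theorem is false for coupling of uniform sign. In that case an undisturbed finite ring is a gradient flow in the lifted phases, whatever its frequencies. If the phases stay near a fixed configuration, then $\int_0^\infty|\dot\theta|^2dt<\infty$, so the trajectory has length $O(\sqrt t)$ up to time $t$. No Lipschitz clock can then satisfy (\ref{eq:def1}).

\medskip\textbf{Entropic measures}. In \cite{Source}, a unit is assigned the symbol $1$ when its activity $\sin\theta_n$ exceeds the mean. During our simulation $\sin\theta_n=-\sigma_n\sin\alpha+O(\delta)$. For small $\delta$ the binarized configuration is therefore $\dots0101\dots$ at all times, and both its spatial and temporal entropy densities vanish. A ring can thus run a universal computation while this binarization registers no activity. The computation is visible in the finer read-outs $\tau_m$ and $u_m$.

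\section{Conclusions}\label{Conclusions}

The computing power suggested by the numerical study \cite{Source} can be proved in a strong form. For every positive excitability there is a ring of identical Adler oscillators that lies arbitrarily close to a universal one. Only the natural frequencies need to change. The resulting ring runs any given CA forever, at a rate bounded below, and tolerates small persistent disturbances.

The result has definite limits. The detuning is arbitrarily small but not zero, so universality of exactly identical oscillators is not proved. The curve (\ref{eq:curve}) does not pass through the point $(\omega,\gamma)=(2,2.832)$ at which enhanced computation was reported, and we make no claim about the travelling structures seen there. The period $P$ and the time scale $t_0$ are very large, the tolerance $\varepsilon_0$ is very small, and we have not estimated them. Whether identical oscillators can generate by themselves a background that plays the role of the detuning is the natural next question.

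\end{document}
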